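\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\shrink}{shrink}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Singular Value Thresholding Converges Linearly with Low-Rank Iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
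This paper analyzes singular value thresholding (SVT), the linearized Bregman algorithm that completes a matrix by minimizing $\|X\|_*+\frac1{2\alpha}\|X\|_F^2$. Since 2008, its use has rested on three empirical observations: it converges with a step size of order $1/p$, where $p$ is the fraction of observed entries; its iterates have low rank; and their rank does not decrease. We prove all three for incoherent matrices under random sampling. Let $M$ be an $n\times n$ matrix with rank $r$, incoherence $\mu$, and condition number $\kappa$. Given $O(\kappa^2\mu rn\log^4n)$ entries, the unmodified algorithm with $\alpha=5\|M\|_2$ and step size $0.9/p$ reaches relative error $\epsilon$ in $O(\kappa\log(1/\epsilon))$ iterations, and \emph{every} iterate has rank at most $(1+o(1))r$. The linear rate and the rank bound extend to the customary step size $1.2/p$ if also $\alpha\ge\|M\|_F$. With a sample size quadratic in $r$, the rank never exceeds $r$ and is nondecreasing. No sample splitting, warm start, or rank truncation is used. We also obtain a dimension-free linear rate, with iterates of rank $O(r)$, for operators with the restricted isometry property.
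\end{abstract}

\section{Introduction}

Matrix completion is the problem of recovering a matrix $M\in\RR^{n_1\times n_2}$ of small rank $r$ from its entries on an index set $\Omega$. Let $\PO$ be the projection that sets all other entries to zero. The standard convex model \cite{CR} is
\begin{equation}\label{nuc}
\min_X\{\|X\|_*:\PO X=\PO M\},
\end{equation}
and its augmented version, with a parameter $\alpha>0$, is
\begin{equation}\label{aug}
\min_X\Big\{\|X\|_*+\frac1{2\alpha}\|X\|_F^2:\PO X=\PO M\Big\}.
\end{equation}
The gradient method for the dual of \eqref{aug}, with step size $h$, is the singular value thresholding (SVT) algorithm of Cai, Cand\`es, and Shen \cite{CCS}:
\begin{equation}\label{svt}
Y_0=0,\qquad X_k=\shrink_\alpha(Y_k),\qquad Y_{k+1}=Y_k+h\,\PO(M-X_k).
\end{equation}
Here $\shrink_\alpha$ replaces each singular value $\sigma$ by $\max\{\sigma-\alpha,0\}$. Iteration \eqref{svt} is the matrix form of the linearized Bregman algorithm.

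The theory of \eqref{svt} has not covered the way it is used. Convergence is proved in \cite{CCS} for $h<2$. When a fraction $p$ of the entries is observed, the same paper runs the algorithm with the far larger step $h=1.2/p$, on heuristic grounds. Moreover, an iteration is cheap only if $X_k$ has low rank. The authors of \cite{CCS} observe that the rank is low and nondecreasing in $k$, and they describe this as an empirical fact that they cannot prove. The recent paper \cite{BBPP} reports that the low-rank property still has no proof.

Lai and Yin \cite{LY} show that $\alpha\ge10\|M\|_2$ gives exact recovery by the augmented model when the measurements satisfy a restricted isometry property (RIP). They also prove global linear convergence of the linearized Bregman algorithm for vectors. Their convergence proof uses the polyhedral structure of the $\ell_1$ norm, and entry sampling does not have the RIP, so neither result applies to \eqref{svt}. Exact recovery by \eqref{aug} with a finite $\alpha$ is established in \cite{ZCCZ}. Linear convergence for the augmented nuclear norm is obtained in \cite{Sch,SL} under a regularity condition. There the rate comes from an unquantified error bound, the step size is limited by the global Lipschitz constant, and the rank of the iterates is not controlled. Rank bounds are known for other first-order methods near a solution \cite{Garber}, and for the solution of the matrix LASSO under the RIP \cite{McRae}.

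This paper analyzes \eqref{svt} as it stands. Let $M$ have incoherence $\mu$, smallest nonzero singular value $\sigma_r$, and condition number $\kappa$, and let $n=n_1+n_2$. Suppose that about $\kappa^2\mu rn\log^4n$ or more random entries are observed, that $\alpha\ge5\|M\|_2$, and that $h=\eta/p$. We show that, with high probability,
$$
\|X_k-M\|_F\le3\exp\Big(-c\,\frac{\eta\sigma_r}{\alpha}\,k\Big)\|M\|_F
\quad\text{and}\quad
\rank(X_k)\le\Big(1+\frac1{\log^2n}\Big)r
\qquad\text{for all }k\ge0.
$$
This holds for $\eta<1$. It also holds for $1\le\eta<2$ if either $\alpha\ge\|M\|_F$ or $r$ is replaced by $r^{3/2}$ in the sample size. The constants depend only on the distance from $\eta$ to the relevant endpoint, $1$ or $2$. With a sample size quadratic in $r$, the rank is at most $r$ and is nondecreasing. Theorems \ref{thm:conv} and \ref{thm:rank} give the precise statements.

The linear dependence of the sample size on $\mu rn$ is necessary \cite{CT}. Model \eqref{nuc} is now known to succeed with $O(\mu rn\log n)$ entries \cite{Hariri,Yan}, but those results concern the minimizer and not the iterates of an algorithm. The leave-one-out analyses of gradient descent and singular value projection in \cite{MWCC,CLL,DC} need a sample size at least quadratic in $r$. The Riemannian methods of \cite{CLY} attain linear dependence on $r$, with better dependence on $\kappa$ and $\log n$ than ours. They take the rank as input, and their guarantee uses a multiscale initialization on independent subsamples. To our knowledge, ours is the first dimension-free linear rate, at a sample size linear in $r$, for a method that starts from zero and uses the same entries at every step.

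The difficulty is that the large step size is safe only while the iterates are incoherent, and the iterates depend on $\Omega$. As in \cite{MWCC,DC}, we compare them with leave-one-out sequences. Those works track the distance to $M$ in spectral and row norms. We instead prove that the leading eigenvectors of \emph{any} matrix supported on $\Omega$ are incoherent, provided that the matrix is close in Frobenius norm to each of the leave-one-out iterates (Lemma \ref{lem:local}). The proof runs over logarithmically many spectral levels. It requires no spectral gap, no rank bound, and no closeness to $M$, and this is why no factor of $r$ is lost. Incoherence makes the next step nonexpansive, which in turn keeps the leave-one-out sequences close.

\subsection{Organization}
Section \ref{sec:model} states the assumptions and gives two lemmas on the dual objective. Section \ref{sec:iso} derives restricted isometry and smoothness from leave-one-out stability. Section \ref{sec:conv} proves linear convergence and the rank bounds, and then treats operators with the RIP. The Appendix contains the concentration estimates.

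\section{The augmented model and its dual}\label{sec:model}

This section sets up the problem and reduces linear convergence to a descent inequality. We write $\|\cdot\|_2$ for the Euclidean and spectral norms, and $\|\cdot\|_{2,\infty}$ for the largest Euclidean norm of a row.

\textbf{Sampling model}: Let $M=U\Sigma V^\top$ be a fixed matrix with nonzero singular values $\sigma_1\ge\dots\ge\sigma_r$, and let $\kappa=\sigma_1/\sigma_r$. Suppose that $\|U\|_{2,\infty}^2\le\mu r/n_1$ and $\|V\|_{2,\infty}^2\le\mu r/n_2$. Each index belongs to $\Omega$ independently with probability $p$. Put
$$
n=n_1+n_2,\qquad L=\log n,\qquad \ell=\frac{\mu r}{\min\{n_1,n_2\}}.
$$
Fix $\gamma\in(0,1/2]$. The letter $C$ denotes constants that depend only on $\gamma$ and may change from line to line. The constant $C_0$ also depends only on $\gamma$; it is chosen last, and sufficiently large.

\begin{assumption}\label{ass}
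We have $\alpha\ge5\sigma_1$, $h=\eta/p$ with $0<\eta\le2-\gamma$, and
\begin{equation}\label{samp}
p\ge C_0\,\kappa^2\ell L^4 .
\end{equation}
If $\eta>1-\gamma$, we call the step size \emph{long} and assume in addition that
\begin{equation}\label{long}
\alpha\ge\|M\|_F\qquad\text{or}\qquad p\ge C_0\,\kappa^2\sqrt r\,\ell L^3 .
\end{equation}
\end{assumption}

Since $\ell\ge2r/n$ and $p\le1$, condition \eqref{samp} forces $n$ to be large. It also gives $\ell\le1$, $p\ge1/n$, and $\kappa^2r\le n$.

\textbf{Normalization}: The theorems are stated in the notation above. In the lemmas and proofs we divide all matrices by $\alpha$. Thus $\alpha=1$ and $\sigma_1\le1/5$, and we write $\shrink$ for $\shrink_1$.

For matrix completion we also replace each matrix $A$ by its symmetric dilation $\left[\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right]$. Dilation commutes with $\shrink$, preserves spectral norms, and doubles ranks, nuclear norms, and inner products. On a symmetric matrix, $\shrink$ applies scalar soft-thresholding to the eigenvalues. We symmetrize $\Omega$ and add independent samples in the two diagonal blocks. These have no effect on \eqref{svt}, because all iterates vanish on those blocks.

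Hence $M$ is a symmetric $n\times n$ matrix of rank $2r$, and its nonzero eigenvalues have moduli in $[\sigma_r,\sigma_1]$. The orthogonal projector $P$ onto its range obeys $\|P\|_{2,\infty}^2\le\ell$; we put $P^\perp=I-P$. The indicators $\xi_{ij}=\xi_{ji}$ of $\Omega$, for $i\le j$, are independent Bernoulli variables with mean $p$.

\textbf{Dual objective}: Up to an additive constant, the dual of \eqref{aug} minimizes
$$
\Phi(Y)=\tfrac12\|\shrink(Y)\|_F^2-\ip YM+\|M\|_*+\tfrac12\|M\|_F^2
$$
over the matrices $Y$ supported on $\Omega$. We have $\nabla\Phi(Y)=\shrink(Y)-M$. The next inequality takes the place of the restricted strong convexity of \cite{LY}. A vector version appears in \cite{SL}.

\begin{lemma}\label{lem:pl}
Every $Y$ satisfies $0\le\Phi(Y)\le3\sigma_r^{-1}\|M-\shrink(Y)\|_F^2$.
\end{lemma}
\begin{proof}
By dilation it suffices to treat symmetric matrices. Let $(\lambda_a,u_a)$ and $(\lambda'_b,v_b)$ be complete orthonormal systems of eigenpairs of $Y$ and $M$, and let $x_a=\shrink(\lambda_a)$. The weights $w_{ab}=\ip{u_a}{v_b}^2$ form a doubly stochastic matrix, so
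$$
\|M-\shrink(Y)\|_F^2=\sum_{a,b}w_{ab}(x_a-\lambda_b')^2,\qquad
\Phi(Y)=\sum_{a,b}w_{ab}\Big[\tfrac12(x_a-\lambda'_b)^2+|\lambda'_b|-(\lambda_a-x_a)\lambda'_b\Big].
$$
The quantity $|\lambda'_b|-(\lambda_a-x_a)\lambda'_b$ lies in $[0,2|\lambda'_b|]$. It vanishes if $\lambda'_b=0$ or $x_a\lambda'_b>0$. In every other case $|x_a-\lambda'_b|\ge|\lambda'_b|\ge\sigma_r$, so it is at most $2(x_a-\lambda'_b)^2/\sigma_r$. Finally, $1/2+2/\sigma_r\le3/\sigma_r$.
\end{proof}

\begin{lemma}\label{lem:rate}
Let $Y_0=0,Y_1,\dots,Y_k$ be matrices, $E_j=M-\shrink(Y_j)$, and $0<\tau\le1$. Suppose that
$$
\Phi(Y_{j+1})\le\Phi(Y_j)-\tau\|E_j\|_F^2\quad\text{and}\quad\|E_k\|_F^2\le3\|E_j\|_F^2\qquad\text{for all }j<k.
$$
Then $\|E_k\|_F\le3\exp(-\tau\sigma_rk/12)\|M\|_F$.
\end{lemma}
\begin{proof}
Put $\zeta=\tau\sigma_r/3\le1$. If $\zeta k<2$, then $\|E_k\|_F^2\le3\|M\|_F^2\le9e^{-\zeta k/2}\|M\|_F^2$. Now let $\zeta k\ge2$. Lemma \ref{lem:pl} gives $0\le\Phi(Y_j)\le3\sigma_r^{-1}e^{-\zeta j}\|M\|_F^2$. Summing the descent inequality over $\lfloor k/2\rfloor\le j<k$ yields $(\tau k/6)\|E_k\|_F^2\le\Phi(Y_{\lfloor k/2\rfloor})$. Therefore
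$$
\|E_k\|_F^2\le\frac6{\zeta k}e^{-\zeta(k-1)/2}\|M\|_F^2\le9e^{-\zeta k/2}\|M\|_F^2 .
$$
Taking square roots proves the lemma.
\end{proof}

\section{Restricted Isometry along the Iterates}\label{sec:iso}

This section shows that $p^{-1/2}\PO$ is nearly an isometry on the matrices that SVT encounters. Assumption \ref{ass} is in force throughout. Define
$$
\cH(A)=p^{-1}\PO A-A,\qquad Q_i=\diag(\xi_{i1},\dots,\xi_{in}),\qquad H_i=p^{-1}Q_i-I,
$$
so that row $i$ of $\cH(A)$ is $e_i^\top AH_i$. If $A$ is supported on $\Omega$, then $e_i^\top A=e_i^\top AQ_i$ for all $i$. Hence, for any matrix $B$,
\begin{equation}\label{supp}
\|AB\|_F\le\|A\|_F\,\max_i\|Q_iB\|_2 .
\end{equation}
For symmetric $Y$ and $s>0$, let $\Pi_s(Y)$ be the spectral projector of $Y$ for the eigenvalues of modulus greater than $s$. Put
$$
\beta_s(Y)=\max_i\|Q_i\Pi_s(Y)\|_2,\qquad\Pi(Y)=\Pi_{1/2}(Y).
$$
Trivially $\beta_s(Y)\le1$. Our aim is to improve this to $O(\sqrt p)$.

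\subsection{Auxiliary sequences}

Let $M^{(i)}$ be $M$ with row $i$ and column $i$ set to zero. Let $Y^{(i)}_k$ be generated by \eqref{svt} with $M^{(i)}$ in place of $M$ and with the same $\Omega$. By induction on $k$, row $i$ and column $i$ of $Y_k^{(i)}$ vanish, and $Y^{(i)}_k$ does not depend on $\xi_{i1},\dots,\xi_{in}$.

We also use the deterministic iteration in which all entries are observed:
$$
Z_0=0,\qquad\bar X_k=\shrink(Z_k),\qquad Z_{k+1}=Z_k+\eta(M-\bar X_k).
$$
The matrix $Z_k=PZ_kP$ is diagonal in an eigenbasis of $M$. An eigenvalue $\pm\sigma$ of $M$, with $\sigma>0$, gives an eigenvalue $\pm z_k$ of $Z_k$, where
\begin{equation}\label{scalar}
z_{k+1}=z_k+\eta\sigma\ \text{ if }0\le z_k\le1,\qquad
z_{k+1}-1-\sigma=(1-\eta)(z_k-1-\sigma)\ \text{ if }z_k>1 .
\end{equation}
It follows that $0\le z_k\le1+2\sigma$. In particular, $\|Z_k\|_2\le2$, $\|\bar X_k\|_2\le2\sigma_1$, and $\|M-\bar X_k\|_F\le\|M\|_F$. We write $N_k=\cH(Z_k)$.

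We follow these sequences up to a time $T$, after which SVT hardly moves. Set
$$
T=\Big\lceil\frac{600L}{\gamma\eta\sigma_r}\Big\rceil,\qquad
\eps=2T\eta\sigma_1\sqrt{\ell/p},\qquad\nu=\frac{\ell L}p .
$$
Then $1\le T\eta\sigma_1\le C\kappa L$, and \eqref{samp} gives
\begin{equation}\label{eps}
\frac1n\le\sqrt{\ell/p}\le\eps\le C\kappa L\sqrt{\ell/p}\le\frac C{\sqrt{C_0}\,L},
\qquad\frac1n\le\nu\le\frac1{C_0}.
\end{equation}
Since $T$ can be arbitrarily large, union bounds will be taken over a set of checkpoints. Let $\cK$ consist of $T$ and the multiples of $\lceil T/n^2\rceil$ in $[0,T]$, and let $\bar k$ be the largest checkpoint not exceeding $k$. Then $|\cK|\le n^2+2$, and $k-\bar k\le T/n^2$ for $k\le T$. Finally, put $J=\lceil\log_2n\rceil$ and $g=1/(16J)$. By \eqref{eps} we may assume that $3\eps\le g/2$.

\begin{lemma}\label{lem:event}
With probability at least $1-n^{-10}$, the following statements hold.
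\begin{itemize}
\item[(a)] $\|\PO(M-M^{(i)})\|_F\le2\sigma_1\sqrt{p\ell}=\eps/(Th)$ for all $i$.
\item[(b)] $|\ip A{\cH(A)}|\le C\sqrt\nu\,\|A\|_F^2$ for all symmetric $A$ with $P^\perp AP^\perp=0$.
\item[(c)] $\|N_k\|_2\le C\sqrt\nu$ and $\|PN_kP\|_2\le C\nu$ for all $k\le T$.
\item[(d)] For all $i$, all $m,m'\in\cK$, and all multiples $s$ of $g$ in $[1/8,1/2]$, each of the matrices
$$B=\Pi_s(Y_m^{(i)})\qquad\text{and}\qquad B=\big[\,P\ \ \Pi_s(Y_m^{(i)})\ \ \Pi_s(Y_{m'}^{(i)})\,\big]$$
satisfies $\|B^\top H_iB\|_2\le C(t+t^2)$, where $t=\|B\|_{2,\infty}\sqrt{L/p}$.
\end{itemize}
\end{lemma}

The proof applies the matrix Bernstein inequality and is given in the Appendix. We work on this event from now on, so the rest of the analysis is deterministic.

\subsection{Stability implies incoherence}

\begin{definition}
A symmetric matrix $Y$ supported on $\Omega$ is \emph{stable} if there is a checkpoint $m\in\cK$ such that $\|Y-Y_m^{(i)}\|_F\le3\eps$ for all $i$.
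\end{definition}

The first lemma combines the Davis--Kahan argument \cite{DK} with \eqref{supp}. The point is that the perturbation is proportional to $\beta_s(Y)$ itself.

\begin{lemma}\label{lem:dk}
Let $Y$ and $Y'$ be symmetric and supported on $\Omega$, and let $0<d<s$. Then
\begin{equation}\label{dk1}
\|(I-\Pi_{s-d}(Y'))\,\Pi_s(Y)\|_F\le d^{-1}\|Y-Y'\|_F\,\beta_s(Y).
\end{equation}
If $\|Y-Y'\|_F\le d/2$, then
\begin{equation}\label{dk2}
\|Q_i\Pi_s(Y)\|_2\le\|Q_i\Pi_{s-d}(Y')\|_2+\tfrac12\beta_s(Y)\ \text{ for all }i,
\qquad\text{and}\qquad\beta_s(Y)\le2\beta_{s-d}(Y').
\end{equation}
\end{lemma}
\begin{proof}
Let $Yu=\lambda u$ with $|\lambda|>s$, and let $Y'v=\lambda'v$ with $|\lambda'|\le s-d$. Then $v^\top(Y-Y')u=(\lambda-\lambda')\ip uv$ and $|\lambda-\lambda'|\ge d$. Summing squares over orthonormal eigenbases bounds the left side of \eqref{dk1} by $d^{-1}\|(Y-Y')\Pi_s(Y)\|_F$, and \eqref{supp} gives \eqref{dk1}. The first inequality in \eqref{dk2} follows by splitting $\Pi_s(Y)$ along $\Pi_{s-d}(Y')$ and its complement. Maximizing over $i$ gives the second.
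\end{proof}

\begin{lemma}[Row-wise isometry]\label{lem:local}
There is a constant $C_1=C_1(\gamma)$ such that, with $\theta=C_1\eps\sqrt L$, any two stable matrices $Y,Y'$ satisfy
\begin{equation}\label{local}
\|R_1H_iR_2\|_2\le\theta\qquad\text{for all $i$ and all }R_1,R_2\in\{P,\Pi(Y),\Pi(Y')\}.
\end{equation}
In particular, $\|Q_iR_1\|_2^2\le(1+\theta)p$.
\end{lemma}
\begin{proof}
The first part of the proof shows that $\beta_{1/4}(Y)\le9\sqrt p$. The second part sharpens this to \eqref{local}.

Part 1. Let $m$ be a checkpoint for $Y$, and write $Y^{(i)}=Y^{(i)}_m$. Row $i$ of $Y^{(i)}$ is zero, so row $i$ of $Y$ has norm at most $3\eps$. Therefore every row of every $Y^{(i)}$ has norm at most $6\eps$. On the range of $\Pi_s(Y^{(i)})$, the matrix $Y^{(i)}$ has an inverse of norm at most $1/s$. Hence, for $s\ge1/8$,
\begin{equation}\label{rows}
\|\Pi_s(Y^{(i)})\|_{2,\infty}\le s^{-1}\max_j\|e_j^\top Y^{(i)}Q_j\Pi_s(Y^{(i)})\|_2\le48\,\eps\,\beta_s(Y^{(i)}).
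\end{equation}
For any $B$ we have $\|Q_iB\|_2^2=p\|B^\top(I+H_i)B\|_2$. So Lemma \ref{lem:event}(d) gives, for multiples $s$ of $g$ in $[1/8,1/2]$,
\begin{equation}\label{ownrow}
\|Q_i\Pi_s(Y^{(i)})\|_2\le2\sqrt p+C\sqrt L\,\|\Pi_s(Y^{(i)})\|_{2,\infty}.
\end{equation}

Let $s$ be a multiple of $g$ in $[1/8+2g,1/4]$. For each $i$, apply the first inequality of \eqref{dk2} to the pair $(Y,Y^{(i)})$ at the index $i$, with $d=g$, and maximize over $i$. Then use \eqref{ownrow} and \eqref{rows}, followed by the second inequality of \eqref{dk2} for the pair $(Y^{(i)},Y)$. We obtain
\begin{align*}
\beta_s(Y)&\le2\max_i\|Q_i\Pi_{s-g}(Y^{(i)})\|_2\\
&\le4\sqrt p+C\eps\sqrt L\,\max_i\beta_{s-g}(Y^{(i)})\\
&\le4\sqrt p+C\eps\sqrt L\,\beta_{s-2g}(Y).
\end{align*}
By \eqref{eps}, the last coefficient is at most $1/2$. Iterating $J$ times leads from the level $1/4$ to the level $1/4-2Jg=1/8$, where we use $\beta_{1/8}(Y)\le1$. Thus
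$$
\beta_{1/4}(Y)\le8\sqrt p+2^{-J}\le9\sqrt p .
$$

Part 2. Fix $i$. We have $\beta_{1/2}(Y)\le9\sqrt p$, and \eqref{dk2} gives $\beta_{3/8}(Y^{(i)})\le18\sqrt p$. By \eqref{rows} and \eqref{dk1},
$$
\|\Pi_{3/8}(Y^{(i)})\|_{2,\infty}\le C\eps\sqrt p,\qquad
\|(I-\Pi_{3/8}(Y^{(i)}))\Pi(Y)\|_F\le C\eps\sqrt p .
$$
The same estimates hold for $Y'$ with its checkpoint $m'$. Let $B=[\,P\ \ \Pi_{3/8}(Y_m^{(i)})\ \ \Pi_{3/8}(Y_{m'}^{(i)})\,]$. Then
$$
\tilde B:=[\,P\ \ \Pi(Y)\ \ \Pi(Y')\,]=B\,\diag(I,\Pi(Y),\Pi(Y'))+S,\qquad\|S\|_2\le C\eps\sqrt p .
$$
Since $\sqrt\ell\le\eps\sqrt p$, we have $\|B\|_{2,\infty}\le C\eps\sqrt p$. Lemma \ref{lem:event}(d) now gives $\|B^\top H_iB\|_2\le C\eps\sqrt L\le1$. It follows that $\|Q_iB\|_2\le2\sqrt p$ and $\|H_iB\|_2\le C/\sqrt p$. As $\|H_i\|_2\le1/p$,
$$
\|\tilde B^\top H_i\tilde B\|_2\le\|B^\top H_iB\|_2+2\|S\|_2\|H_iB\|_2+p^{-1}\|S\|_2^2\le C\eps\sqrt L .
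$$
Each matrix $R_1H_iR_2$ is a block of $\tilde B^\top H_i\tilde B$.
\end{proof}

Since $\sqrt\nu\le\eps\sqrt L$, we can enlarge $C_1$ so that Lemma \ref{lem:event}(b) holds with $\theta$ in place of $C\sqrt\nu$. By \eqref{eps},
\begin{equation}\label{theta}
\theta^2\le C\kappa^2\ell L^3/p\le C/C_0,
\end{equation}
and we may assume that $\theta\le\gamma/40$.

\subsection{Restricted isometry and restricted smoothness}

\begin{lemma}[Restricted isometry]\label{lem:rip}
Let $Y,Y'$ be stable, let $A=PAP$ be symmetric, and let $E=A-\shrink(Y)$. Then
\begin{equation}\label{rip}
\big|\,p^{-1}\|\PO E\|_F^2-\|E\|_F^2\,\big|\le9\theta\|E\|_F^2,\qquad
\|\Pi(Y')\cH(E)\Pi(Y')\|_2\le2\theta\|E\|_F .
\end{equation}
\end{lemma}
\begin{proof}
For any matrices $A_1,A_2$, and for $R_1,R_2$ as in \eqref{local},
\begin{equation}\label{bil}
|\ip{A_1R_1}{\cH(A_2R_2)}|=\Big|\sum_ie_i^\top A_1R_1H_iR_2A_2^\top e_i\Big|\le\theta\|A_1\|_F\|A_2\|_F .
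\end{equation}
Write $\Pi=\Pi(Y)$ and $S=P^\perp E=-P^\perp\shrink(Y)$. Then $S=S\Pi$ and $\|S\|_F\le\|E\|_F$. Split $E=PE+S\Pi$ into the two symmetric matrices
$$
E''=P^\perp EP^\perp=S\Pi-SP,\qquad E'=E-E''=PE+SP .
$$
The operator $\cH$ is self-adjoint and preserves symmetry. In an inner product with a symmetric matrix, $PE$ can be replaced by its transpose $EP$. Hence
$$
p^{-1}\|\PO E\|_F^2-\|E\|_F^2=\ip E{\cH(E)}=\ip{E'}{\cH(E')}+\ip{2EP+S\Pi+SP}{\cH(S\Pi-SP)} .
$$
The first term has modulus at most $\theta\|E\|_F^2$ by Lemma \ref{lem:event}(b). The second has modulus at most $8\theta\|E\|_F^2$ by \eqref{bil}.

For a unit vector $v$ in the range of $\Pi(Y')$, we similarly have $v^\top\cH(E)v=\ip{vv^\top\Pi(Y')}{\cH(EP+S\Pi)}$. So \eqref{bil} gives the second claim.
\end{proof}

Call $Y$ \emph{regular} if it is stable and, when the step size is long, also satisfies $\|Y\|_2\le3/2$. The global Lipschitz bound for the dual gradient is $1$. Between regular matrices, the dual objective behaves as if this bound were of order $p$.

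\begin{lemma}[Restricted smoothness]\label{lem:smooth}
Let $Y,Y'$ be regular and $\Delta=Y'-Y$. Then
\begin{gather}
\|\Delta-h\PO(\shrink(Y')-\shrink(Y))\|_F\le\|\Delta\|_F,\label{nonexp}\\
\Phi(Y')\le\Phi(Y)+\ip{\nabla\Phi(Y)}\Delta+\frac{1-\gamma/4}h\|\Delta\|_F^2 .\label{smooth}
\end{gather}
\end{lemma}
\begin{proof}
Let $(\lambda_a,u_a)$ and $(\lambda'_b,v_b)$ be complete orthonormal systems of eigenpairs of $Y$ and $Y'$. For a matrix $A$, let $\hat A_{ab}=u_a^\top Av_b$ be its coordinates in the orthonormal basis $\{u_av_b^\top\}$. Then $\hat\Delta_{ab}=(\lambda'_b-\lambda_a)\ip{u_a}{v_b}$. Let $\chi_{ab}(t)$ be the indicator of $|(1-t)\lambda_a+t\lambda'_b|>1$, and put
$$
c_{ab}=\int_0^1\chi_{ab}(t)\,dt,\qquad d_{ab}=\int_0^1 2(1-t)\chi_{ab}(t)\,dt .
$$
Let $\cJ$ be the positive semidefinite operator that multiplies each coordinate $\hat A_{ab}$ by $c_{ab}$. Expanding in the two eigenbases as in Lemma \ref{lem:pl}, and using Taylor's formula for the scalar functions $\shrink$ and $\frac12\shrink^2$, we get
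\begin{equation}\label{taylor}
\shrink(Y')-\shrink(Y)=\cJ\Delta,\qquad
\Phi(Y')-\Phi(Y)-\ip{\nabla\Phi(Y)}\Delta=\tfrac12\sum_{a,b}d_{ab}\hat\Delta_{ab}^2 .
\end{equation}

Let $I_a$ and $I'_b$ be the indicators of $|\lambda_a|>1/2$ and $|\lambda'_b|>1/2$. We always have $\chi_{ab}(t)\le I_a+I'_b$. For a long step size, $|\lambda_a|,|\lambda'_b|\le3/2$, so that $\chi_{ab}(t)\le I_a$ for $t\le1/2$ and $\chi_{ab}(t)\le I'_b$ for $t\ge1/2$. Put $\omega=1$ for a long step size and $\omega=2$ otherwise. Both $1$ and $2(1-t)$ are probability densities on $[0,1]$. Hence each of the arrays $(c_{ab})$ and $(d_{ab})$ is bounded by $wI_a+w'I'_b$ for some $w,w'\ge0$ that do not depend on $a,b$ and have sum $\omega$.

Let $A$ be any matrix supported on $\Omega$. Then so is $A^\top$, and \eqref{supp} and Lemma \ref{lem:local} give
$$
\sum_{a,b}(wI_a+w'I'_b)\hat A_{ab}^2=w\|A^\top\Pi(Y)\|_F^2+w'\|A\,\Pi(Y')\|_F^2\le\omega(1+\theta)p\|A\|_F^2\le\frac{2-\gamma/2}h\|A\|_F^2 .
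$$
The last step uses $\omega\eta\le2-\gamma$. With \eqref{taylor}, this proves \eqref{smooth}. It also shows that $h\PO\cJ$, which is self-adjoint on the matrices supported on $\Omega$, has its spectrum in $[0,2]$. This proves \eqref{nonexp}.
\end{proof}

\section{Global Linear Convergence and Low Rank}\label{sec:conv}

We now prove the main results. From here on, $X_k$ and $Y_k$ are the iterates of \eqref{svt}, and $E_k=M-X_k$.

\subsection{Preliminary}

We first compare SVT with the fully observed iteration. Define
$$
D_k=Y_k-p^{-1}\PO Z_k=Y_k-Z_k-N_k,\qquad G_k=X_k-\bar X_k,\qquad\rho=\frac{\kappa r\ell L^2}p .
$$

\begin{lemma}\label{lem:shadow}
Let $k\le T$. Suppose that $Y_j$ is stable and $\|E_j\|_F\le3\|M\|_F$ for all $j\le k$. Then $p\|D_k\|_F^2\le C\rho$ and $\eta\|G_k\|_F^2\le C\rho$.
\end{lemma}
\begin{proof}
Fix $j\le k$. The matrix $D_j$ is supported on $\Omega$, and $D_{j+1}=D_j-h\PO G_j$. By \eqref{rip} with $A=\bar X_j$,
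\begin{equation}\label{energy}
p\|D_{j+1}\|_F^2\le p\|D_j\|_F^2-2\eta\ip{D_j}{G_j}+\eta^2(1+9\theta)\|G_j\|_F^2 .
\end{equation}
We drop the index $j$ and put $W=Y-X$ and $\bar W=Z-\bar X$. Both have spectral norm at most $1$. Moreover, $\ip WX=\|X\|_*$ and $\ip{\bar W}{\bar X}=\|\bar X\|_*\ge\ip W{\bar X}$. Since $D=G+W-\bar W-N$,
$$
\ip DG\ge\|G\|_F^2+\big(\|X\|_*-\ip{\bar W+N}X\big)+\ip N{\bar X}.
$$
By Lemma \ref{lem:event}(c), $|\ip N{\bar X}|\le\|PNP\|_2\|\bar X\|_*\le C\nu r\sigma_1$.

To bound the middle term, let $v$ be a unit vector. Since $\bar W=P\bar WP$ and $\|N\|_2\le1/2$,
\begin{align*}
|v^\top(\bar W+N)v|&\le(1+\|PNP\|_2)\|Pv\|_2^2+2\|N\|_2\|Pv\|_2\|P^\perp v\|_2+\|N\|_2\|P^\perp v\|_2^2\\
&\le(1+\|PNP\|_2+2\|N\|_2^2)\|Pv\|_2^2+\|P^\perp v\|_2^2\ \le\ 1+C\nu\|Pv\|_2^2 .
\end{align*}
Apply this to the eigenvectors of $X$, and write $|X|=(X^2)^{1/2}$. As $\|X\|_F\le4\|M\|_F$, we get
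$$
\ip{\bar W+N}X-\|X\|_*\le C\nu\ip{|X|}P\le C\nu\sqrt{2r}\,\|X\|_F\le C\nu r\sigma_1 .
$$
We have $2-\eta(1+9\theta)\ge\gamma/2$, so \eqref{energy} becomes
$$
p\|D_{j+1}\|_F^2+\tfrac12\gamma\eta\|G_j\|_F^2\le p\|D_j\|_F^2+C\eta\nu r\sigma_1 .
$$
Summing over $j$ proves both claims, because $D_0=0$ and $(T+1)\eta\nu r\sigma_1\le C\rho$.
\end{proof}

\subsection{Global linear convergence}

\begin{theorem}[Linear convergence of SVT]\label{thm:conv}
Suppose that Assumption \ref{ass} holds. With probability at least $1-n^{-10}$, $M$ is the unique solution of \eqref{aug}, and the iterates of \eqref{svt} satisfy
\begin{equation}\label{rate}
\|X_k-M\|_F\le3\exp\Big(-\frac{\gamma\eta\sigma_r}{100\,\alpha}\,k\Big)\|M\|_F\qquad\text{for all }k\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
We work on the event of Lemma \ref{lem:event} and prove the following statements by induction on $k$.
\begin{itemize}
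\item[(i)] $Y_k$ is regular.
\item[(ii)] If $k\le T$, then $\|Y_k-Y_k^{(i)}\|_F\le k\eps/T$ for all $i$. If in addition the step size is long, then $\|Y_k\|_2\le1.45$.
\item[(iii)] If $k\ge T$, then $\|Y_k-Y_T\|_F\le1/n$.
\end{itemize}
They hold for $k=0$. Assume that they hold up to $k$. We first deduce \eqref{rate} up to $k$, and then prove the statements for $k+1$, separately for $k<T$ and $k\ge T$.

Part 1. For $j<k$, apply Lemma \ref{lem:smooth} to $Y_j$ and $Y_{j+1}$, whose difference is $h\PO E_j$. This gives
\begin{equation}\label{mono}
\|\PO E_{j+1}\|_F\le\|\PO E_j\|_F,\qquad\Phi(Y_{j+1})\le\Phi(Y_j)-\tfrac14\gamma h\|\PO E_j\|_F^2 .
\end{equation}
By \eqref{rip}, $\frac12p\|E_j\|_F^2\le\|\PO E_j\|_F^2\le\frac32p\|E_j\|_F^2$ for $j\le k$. So Lemma \ref{lem:rate} applies with $\tau=\gamma\eta/8$, and \eqref{rate} holds for all indices up to $k$.

Part 2. Let $k<T$. Lemma \ref{lem:event}(a) gives $Th\|\PO M\|_F\le\sqrt n\,\eps$. By \eqref{mono},
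\begin{equation}\label{check}
\|Y_j-Y_{\bar j}\|_F\le\frac T{n^2}\,h\|\PO M\|_F\le\eps\qquad\text{for }j\le k+1 .
\end{equation}
By (ii) and \eqref{check}, for all $i$ and $i'$,
$$
\|Y_k^{(i)}-Y_{\bar k}^{(i')}\|_F\le\|Y_k^{(i)}-Y_k\|_F+\|Y_k-Y_{\bar k}\|_F+\|Y_{\bar k}-Y_{\bar k}^{(i')}\|_F\le3\eps .
$$
Thus $Y_k^{(i)}$ is itself stable. For a long step size, $\|Y_k^{(i)}\|_2\le1.45+\eps\le3/2$. So $Y_k^{(i)}$ is regular, and \eqref{nonexp} applies to the pair $Y_k,Y_k^{(i)}$. With Lemma \ref{lem:event}(a), it yields
$$
\|Y_{k+1}-Y_{k+1}^{(i)}\|_F\le\|Y_k-Y_k^{(i)}\|_F+h\|\PO(M-M^{(i)})\|_F\le(k+1)\eps/T .
$$
The leave-one-out bound in (ii) now holds up to $k+1$. Together with \eqref{check}, it shows that $Y_{k+1}$ is stable.

It remains to bound $\|Y_{k+1}\|_2$ for a long step size, in which case $1/2<\eta<2$. We have
$$
Y_{k+1}=(Y_k-\eta X_k+\eta M)+(N_{k+1}-N_k)-\eta\cH(G_k).
$$
Each eigenvalue of $Y_k-\eta X_k$ has modulus at most $1$, or modulus $1+(1-\eta)x$ with $0\le x\le0.45$. So the first bracket has norm at most $1+0.45\max\{1-\eta,0\}+\eta/5\le1.4$. If $\|Y_{k+1}\|_2>1/2$, then compressing $Y_{k+1}$ by $\Pi(Y_{k+1})$ does not change its norm. Hence Lemma \ref{lem:event}(c) and the second inequality of \eqref{rip} give
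$$
\|Y_{k+1}\|_2\le1.4+C\sqrt\nu+4\theta\|G_k\|_F .
$$
Under the first alternative in \eqref{long}, $\|G_k\|_F\le4\|M\|_F\le4\sqrt2$. Under the second, Lemma \ref{lem:shadow} and \eqref{theta} give
$$
\theta^2\|G_k\|_F^2\le C\theta^2\rho\le C\kappa^3r\ell^2L^5/p^2\le C/C_0^2 .
$$
In both cases $\|Y_{k+1}\|_2\le1.45$ when $C_0$ is large. This proves (i)--(iii) for $k+1$.

Part 3. Let $k\ge T$. By Part 1 and the choice of $T$,
$$
\|Y_{k+1}-Y_T\|_F\le h\sum_{j=T}^k\|E_j\|_F\le\frac{C\|M\|_F}{p\,\sigma_r}\,n^{-6}\le\frac1n .
$$
Here we used $p\ge1/n$ and $\|M\|_F/\sigma_r\le\kappa\sqrt{2r}\le\sqrt{2n}$. Since $1/n\le\eps$, statement (ii) at the checkpoint $T$ shows that $Y_{k+1}$ is regular. This completes the induction and proves \eqref{rate}.

Finally, let $X$ be feasible for \eqref{aug}. Then $\ip{Y_k}X=\ip{Y_k}M$, and the Fenchel--Young inequality gives
$$
\|X\|_*+\tfrac12\|X\|_F^2\ge\ip{Y_k}X-\tfrac12\|X_k\|_F^2=\|M\|_*+\tfrac12\|M\|_F^2-\Phi(Y_k).
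$$
Lemma \ref{lem:pl} shows that $\Phi(Y_k)\to0$. So $M$ solves \eqref{aug}, and it is the only solution by strict convexity.
\end{proof}

\begin{remark}
With $\alpha=10\|M\|_2$, as recommended in \cite{LY}, and $h=0.9/p$, relative error $\epsilon$ is reached in $O(\kappa\log(1/\epsilon))$ iterations. Condition \eqref{samp} does not involve $\alpha$, so overestimating $\|M\|_2$ costs iterations but no samples. The case $p=1$ shows what cannot be improved in general. By \eqref{scalar}, the component of $M$ belonging to $\sigma_r$ is absent from $X_k$ as long as $k\le\alpha/(\eta\sigma_r)$, and the fixed point is no longer attracting when $\eta\ge2$.
\end{remark}

\subsection{Rank of the iterates}

\begin{theorem}[Low and nondecreasing rank]\label{thm:rank}
Suppose that Assumption \ref{ass} holds. There is a constant $C_2=C_2(\gamma)$ such that the following statements hold on the event of Theorem \ref{thm:conv}.
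\begin{itemize}
\item[(a)] For every $k\ge0$, the number of singular values of $Y_k$ greater than $\alpha/2$, and hence the rank of $X_k$, is at most
$$
r+C_2\,\frac{\kappa r\ell L^2}p\ \le\ \Big(1+\frac1{\log^2n}\Big)r .
$$
In particular, if $p>C_2\kappa r\ell L^2$, then $\rank(X_k)\le r$ for all $k$.
\item[(b)] If $p>C_2\kappa r\ell L^2\,(\alpha/(\eta\sigma_r))^2$, then $\rank(X_k)$ is nondecreasing in $k$ and is eventually equal to $r$.
\end{itemize}
\end{theorem}
\begin{proof}
The proof of Theorem \ref{thm:conv} shows that every $Y_k$ is stable and that Lemma \ref{lem:shadow} applies up to time $T$. Fix $k$, let $j=\min\{k,T\}$, and write
$$
Y_k=Z_j+N_j+D,\qquad D=D_j+(Y_k-Y_j).
$$
The matrix $D$ is supported on $\Omega$. Lemma \ref{lem:shadow}, statement (iii) above, and $\rho\ge1/n$ give $p\|D\|_F^2\le C\rho$. By \eqref{supp} and Lemma \ref{lem:local},
\begin{equation}\label{DPi}
\|D\,\Pi(Y_k)\|_F^2+\|DP\|_F^2\le C\rho .
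\end{equation}

(a) The intersection of the range of $\Pi(Y_k)$ with the null space of $P$ has dimension at least $\rank\Pi(Y_k)-2r$. A unit vector $v$ in this intersection satisfies $\|Y_kv\|_2>1/2$, $Z_jv=0$, and $\|N_jv\|_2\le1/4$. Hence $\|Dv\|_2\ge1/4$. Summing over an orthonormal basis and using \eqref{DPi} gives $\rank\Pi(Y_k)\le2r+C\rho$. Since dilation doubles the count, this is the first bound. The second follows from $\rho\le r/(C_0L^2)$.

(b) Since $\eta\sigma_r\le1$, part (a) shows that every dilated iterate has rank at most $2r$. For $k\ge T$, the rank equals $2r$, because $\|E_k\|_F\le3n^{-6}\|M\|_F<\sigma_r$.

Now let $k<T$. By \eqref{DPi}, Lemma \ref{lem:event}(c), and $\nu\le\rho$, there is a number $d=C\sqrt\rho$ such that
$$
\|(Y_k-Z_k)\Pi(Y_k)\|_2\le d,\qquad\|(Y_{k+1}-Z_{k+1})P\|_2\le d .
$$
For large $C_2$, the hypothesis gives $d<\gamma\eta\sigma_r/4$. Let $q=\rank(X_k)$. Every unit vector $v$ in the range of $X_k$ has $\|Y_kv\|_2>1$, and so $\|Z_kv\|_2>1-d$. By the min-max principle, at least $q$ of the sequences in \eqref{scalar} have $z_k>1-d$. For each of them, \eqref{scalar} and $z_k\le1+2\sigma$ give
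$$
z_{k+1}\ge1-d+\min\{\eta,2-\eta\}\,\sigma_r\ge1-d+\tfrac12\gamma\eta\sigma_r>1+d .
$$
The corresponding eigenvectors span a subspace of the range of $P$ of dimension at least $q$. Every unit vector $v$ in it has $\|Y_{k+1}v\|_2>1$. Hence $\rank(X_{k+1})\ge q$.
\end{proof}

\begin{remark}
Part (a) shows that the iterates can be stored in $O(|\Omega|+nr)$ numbers. It also gives $\sigma_{2r+1}(Y_k)\le\alpha/2$, so the singular values that SVT retains exceed $\sigma_{2r+1}(Y_k)$ by a factor of at least two. This is the situation in which a partial SVD is efficient.
\end{remark}

\begin{remark}
We do not know whether the factor $\kappa^2$ in \eqref{samp} is needed. It comes from adding up the leave-one-out perturbation over $T$ steps. We also do not know whether \eqref{long} can be dropped, or whether the bound $\rank(X_k)\le r$ and the monotonicity of the rank hold at a sample size linear in $r$. The theorems assume noiseless entries and exact SVDs.
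\end{remark}

\subsection{Extension to operators with the RIP}

For a general linear operator $\cA$ on $\RR^{n_1\times n_2}$, the linearized Bregman iteration for the augmented model is
\begin{equation}\label{svtA}
y_0=0,\qquad X_k=\shrink_\alpha(\cA^*y_k),\qquad y_{k+1}=y_k+h\,\cA(M-X_k).
\end{equation}
Under the RIP, no leave-one-out argument is needed, and there is no condition on $\kappa$. The next theorem is a dimension-free matrix counterpart of the convergence theorem in \cite{LY}.

\begin{theorem}[RIP condition for linear convergence]\label{thm:ripconv}
Suppose that $\frac12\|X\|_F^2\le\|\cA(X)\|_2^2\le\frac32\|X\|_F^2$ whenever $\rank(X)\le48r$. Let $M$ be any matrix of rank $r$, let $\alpha\ge5\|M\|_2$, and let $0<h\le1$. Then the iterates of \eqref{svtA} satisfy, for all $k\ge0$,
$$
\rank(X_k)<24r,\qquad\|X_k-M\|_F\le3\exp\Big(-\frac{h\sigma_r}{100\,\alpha}\,k\Big)\|M\|_F .
$$
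\end{theorem}
\begin{proof}
Normalize $\alpha=1$, and let $F(X)=\|X\|_*+\frac12\|X\|_F^2$. We first find a dual solution of small norm, using the block decomposition of \cite{RFP}. Split the SVD of an arbitrary matrix as $\Delta=\Delta_0+\Delta_1+\cdots$, where $\Delta_0$ holds the $r$ largest singular values and each later block holds the next $12r$. Then $\sum_{j\ge2}\|\Delta_j\|_F\le\|\Delta-\Delta_0\|_*/\sqrt{12r}$, and the RIP gives
$$
\|\Delta_0\|_*\le\sqrt{2r}\,\|\cA(\Delta_0+\Delta_1)\|_2\le\sqrt{2r}\,\|\cA(\Delta)\|_2+\tfrac12\|\Delta-\Delta_0\|_* .
$$
As in \cite{LY}, Mirsky's inequality gives $\|M+\Delta\|_*\ge\sum_i|\sigma_i(M)-\sigma_i(\Delta)|\ge\|M\|_*-\|\Delta_0\|_*+\|\Delta-\Delta_0\|_*$. Von Neumann's trace inequality gives $\ip M\Delta\ge-\sigma_1\|\Delta_0\|_*$. Therefore
$$
F(M+\Delta)-F(M)\ge\|\Delta-\Delta_0\|_*-\tfrac65\|\Delta_0\|_*\ge-2\sqrt r\,\|\cA(\Delta)\|_2 .
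$$
So $M$ minimizes $F(X)+2\sqrt r\,\|\cA(X-M)\|_2$. The optimality condition provides a vector $y^*$ with $\|y^*\|_2\le2\sqrt r$ and $\cA^*y^*\in\partial F(M)$, that is, $\shrink(\cA^*y^*)=M$.

Let $\cB=\{y:\|y-y^*\|_2\le\|y^*\|_2\}$, a ball that contains $0$. Suppose that some $y\in\cB$ has $\rank(\shrink(\cA^*y))\ge s:=24r$. Let $W=\sum_{a\le s}u_av_a^\top$ be formed from the leading singular vectors of $\cA^*y$. Then
$$
s<\ip{\cA^*y}W\le4\sqrt r\,\|\cA(W)\|_2\le4\sqrt r\sqrt{3s/2}=s,
$$
a contradiction. Hence, for $y,y'\in\cB$, the matrices $X=\shrink(\cA^*y)$ and $X'=\shrink(\cA^*y')$ have rank less than $24r$. Since $\shrink$ is firmly nonexpansive,
$$
\ip{y-y'}{\cA(X-X')}\ge\|X-X'\|_F^2\ge\tfrac23\|\cA(X-X')\|_2^2 .
$$
Thus the map $y_k\mapsto y_{k+1}$ is nonexpansive on $\cB$. It fixes $y^*$, so all iterates stay in $\cB$, and $\|\cA(M-X_k)\|_2$ is nonincreasing. The same inequality shows that the gradient of $y\mapsto\Phi(\cA^*y)$ is $\frac32$-Lipschitz on $\cB$. Therefore
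$$
\Phi(\cA^*y_{k+1})\le\Phi(\cA^*y_k)-\tfrac h4\|\cA(M-X_k)\|_2^2\le\Phi(\cA^*y_k)-\tfrac h8\|M-X_k\|_F^2 .
$$
Lemma \ref{lem:rate} with $\tau=h/8$ completes the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:event}]
We use the matrix Bernstein inequality \cite{Tropp}. Let $S_j$ be independent, centered, symmetric $d\times d$ matrices with $\|S_j\|_2\le R$ and $\|\sum_j\mathbb E S_j^2\|_2\le v$. Then
$$
\mathbb P\Big\{\Big\|\sum_jS_j\Big\|_2\ge t\Big\}\le2d\exp\Big(-\frac{t^2}{2v+2Rt/3}\Big).
$$
For $d\le3n^2$, it follows that $\|\sum_jS_j\|_2\le C(\sqrt{vL}+RL)$ with probability at least $1-n^{-20}$. In particular, let $\xi_j$ be independent Bernoulli variables with mean $p$, and let $x_j$ be fixed vectors with $\|x_j\|_2^2\le a$ and $\|\sum_jx_jx_j^\top\|_2\le b$. With the same probability,
\begin{equation}\label{bern}
\Big\|\sum_j(\xi_j/p-1)\,x_jx_j^\top\Big\|_2\le C\Big(\sqrt{abL/p}+aL/p\Big).
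\end{equation}

(a) Apply \eqref{bern} to the scalars $x_j=M_{ij}$, with $a=\sigma_1^2\ell^2$ and $b=\sigma_1^2\ell$. Since $\nu$ is small, $\sum_j\xi_{ij}M_{ij}^2\le2p\ell\sigma_1^2$. The quantity $\|\PO(M-M^{(i)})\|_F^2$ is at most twice this sum.

(b) This is the tangent-space estimate of \cite{CR}, for symmetric sampling. Let $F_{ii}=e_ie_i^\top$ and $F_{ij}=e_ie_j^\top+e_je_i^\top$ for $i<j$. After normalization, these matrices form an orthonormal basis of the symmetric matrices, and $\PO$ is diagonal in this basis. The projection of a normalized basis element $F$ onto $\{A:P^\perp AP^\perp=0\}$ has squared norm at most $2\|PF\|_F^2\le2\ell$. Apply \eqref{bern} to these projections, with $a=2\ell$ and $b=1$.

(c) Let $Z=Z_m$ with $m\in\cK$. Then $|Z_{ij}|\le2\ell$, $\sum_jZ_{ij}^2\le4\ell$, and $N_m=\sum_{i\le j}(\xi_{ij}/p-1)Z_{ij}F_{ij}$. Bernstein's inequality with $R=2\ell/p$ and $v=4\ell/p$ gives $\|N_m\|_2\le C\sqrt\nu$. Next, $\|PF_{ij}P\|_2\le2\ell$ and $(PF_{ij}P)^2\preceq2\ell\,PF_{ij}^2P$. So we can take $R=4\ell^2/p$ and $v=8\ell^2/p$ for $PN_mP$, which gives
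$$
\|PN_mP\|_2\le C\big(\ell\sqrt{L/p}+\ell^2L/p\big)\le C\nu .
$$
Both bounds extend to every $k\le T$, because $\ell\ge2r/n$ and $p\ge1/n$ imply
$$
\|N_k-N_{\bar k}\|_F\le\frac1p\cdot\frac T{n^2}\,\eta\|M\|_F\le\frac{\eps\sqrt{2r}}{2n^2\sqrt{p\ell}}\le\frac1n\le\nu .
$$

(d) The matrix $B$ is independent of $\xi_{i1},\dots,\xi_{in}$. Condition on all the other indicators, and apply \eqref{bern} to the rows of $B$, with $a=\|B\|_{2,\infty}^2$ and $b=3$.

We have used Bernstein's inequality at most $Cn^5L$ times. A union bound completes the proof.
\end{proof}

\end{document}
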